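\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{propose}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
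\newcommand{\SU}{\operatorname{SU}}
\newcommand{\sm}{\mathrm{sm}}
\renewcommand{\bar}{\overline}

\begin{document}

\title{Shimura families and covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a Shimura variety with $\Q$-simple group, parametrizing abelian varieties without fixed part. We ask when the very general of these abelian varieties receives a non-constant map from an abelian cover of $\PP^1$, of arbitrary genus and degree. The main theorem says that $Z$ is then uniformized by a ball of dimension at most $9$, by the bidisc, or by the Siegel space of degree $2$, with the possible exception of one commensurability class of $10$-dimensional ball quotients. All eleven domains occur. The method has two further consequences. The first is a bound for $\dim Z$ in terms of the gonality of any curve on the very general member of the family. The second is the exact list of the domains which occur for hyperelliptic curves.
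\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The periods of the abelian covers of $\PP^1$ are the hypergeometric integrals of Euler and Lauricella. By the work of Deligne and Mostow \cite{DM}, \cite{Mos} they uniformize certain ball quotients, of dimension at most $9$. The full families of cyclic covers whose Jacobians fill out a Shimura variety are listed by Moonen \cite{Mo2} (see \cite{MZ} for abelian covers), and Chen, Lu and Zuo \cite{CLZ} show that the locus of superelliptic Jacobians of genus at least $8$ generically contains no Shimura variety of positive dimension. There is much more freedom if one may both restrict to a subfamily of covers and pass to a factor of the Jacobian, as Doran does in \cite{Do}. The problem is then to determine which Shimura varieties can be reached in this way.

It suffices to treat \emph{simple Shimura families} of abelian varieties, which are those with $\Q$-simple monodromy group and no fixed part (see Definition \ref{def:simple}). Assume that the very general member of such a family receives a non-constant map from an abelian cover of $\PP^1$. We prove that the symmetric domain of the family is one of
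\[
\BB^1,\ \BB^2,\ \dots,\ \BB^9,\qquad \BB^1\times\BB^1,\qquad \HH_2,
\]
unless the group is, up to isogeny, $\SU(10,1)$ over $\Q(\sqrt{-3})$. Each of the eleven domains does occur. This is the main result (see Theorem \ref{thm:main}). We are not able to decide whether the one remaining group occurs (see Remark \ref{rem:ten}). The theorem applies for instance to Hilbert modular families, to abelian varieties of Weil type and to Kuga--Satake varieties (see Corollary \ref{cor:examples}).

The same method works for arbitrary covers of $\PP^1$. Pirola \cite{Pi} proved that a very general abelian variety of dimension $g\geq 3$ contains no hyperelliptic curve. Voisin \cite{Vo} showed that the gonality of its curves tends to infinity with $g$, and Martin \cite{Ma} gave a bound linear in $g$. Naranjo and Pirola \cite{NP} showed that a family of $g$-dimensional quotients of hyperelliptic Jacobians has at most $2g-1$ moduli, and they asked how many moduli are possible for curves of gonality $k$. For simple Shimura families we give a bound which does not depend on $g$: there are at most $4k-4$ moduli if the domain is not a ball, and at most $k^2+2k-6$ if it is (see Theorem \ref{thm:gonality}). Independence of $g$ matters here, since many Shimura families have at most $g$ moduli. For $k=2$ we find that exactly four domains occur (see Corollary \ref{cor:hyp}).

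Everything rests on one inequality (see Proposition \ref{prop:key}), which combines two ideas. The first is that invariant holomorphic forms on a family of Galois covers of $\PP^1$ come from the base. It is used for $2$-forms in \cite{Pi}, \cite[\S3]{NP} and \cite{CLZ}. The second is to compute the rank of a map given by abelian integrals with the Ax--Schanuel theorem, as is done for the Betti map in \cite{ACZ} and \cite{Ga3}. We apply both along the loci where finitely many given cohomology classes stay holomorphic. These loci are in general transcendental; they take the place of the loci of products used in \cite{Pi}, \cite{Vo} and \cite{Ma}.

\subsection*{\it Notation and Conventions}
We work over $\C$. Curves are smooth, projective and connected. An \emph{abelian cover} of $\PP^1$ is a curve $C$ with a finite abelian group $\Gamma$ of automorphisms such that $C/\Gamma\simeq\PP^1$. A property holds at a \emph{very general} point if it holds outside a countable union of proper closed subvarieties. We write $\BB^n$ for the complex $n$-ball and $\HH_g$ for the Siegel space of degree $g$. We write $\cA_g$ for a connected component of the moduli space of principally polarized abelian varieties with level $3$ structure, $\fA_g\to\cA_g$ for the universal family, and $\cH$ for the variation of Hodge structure formed by the groups $H^1(A_s,\Q)$ of its fibres. A semisimple $\Q$-group is \emph{$\Q$-simple} if its Lie algebra is simple over $\Q$.

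\section{Shimura families}

We fix the class of families to be studied and extract from Satake's classification the linear algebra that will be needed.

\subsection{Weakly special subvarieties}\label{sub:ws}
Let $Z\subset\cA_g$ be a closed irreducible subvariety. Its \emph{monodromy group} $G_Z$ is the identity component of the Zariski closure, over $\Q$, of the monodromy of $\cH$ on the smooth locus $Z^{\sm}$. A very general point of $Z$ is \emph{Hodge generic}, in the sense that its Mumford--Tate group is the generic one. We use the following facts.
\begin{itemize}
\item[(i)] The group $G_Z$ is semisimple, and it is normal in the generic Mumford--Tate group of $Z$ \cite[\S5]{An}.
\item[(ii)] Lift a germ of $Z^{\sm}$ to $\HH_g$. The lift lies in an orbit $D$ of $G_Z(\R)^+$. This orbit is a Hermitian symmetric domain, and its image in $\cA_g$ is the smallest weakly special (equivalently, totally geodesic) subvariety containing $Z$ \cite[\S\S3--4]{Mo1}.
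\end{itemize}
Thus $Z$ is weakly special if and only if $\dim Z=\dim D$. Special subvarieties are weakly special.

\begin{defn}\label{def:simple}
A \emph{simple Shimura family} is the restriction $\fA_Z\to Z$ of $\fA_g$ to a weakly special subvariety $Z$ of positive dimension such that $G=G_Z$ is $\Q$-simple and fixes no non-zero vector in a fibre of $\cH$. We call $G$ the \emph{group} and $D$ the \emph{domain} of the family.
\end{defn}

\begin{lemma}\label{lem:quotient}
Let $Z$ be weakly special of positive dimension with $\Q$-simple monodromy group $G$. Let $B\to Z^{\sm}$ be \'etale, with $B$ irreducible and the monodromy of $\cH|_B$ contained in $G$. Let $\cH'\neq0$ be a quotient variation of a sum of copies of $\cH|_B$, without $G$-invariants. After replacing $B$ by an irreducible variety \'etale over it, $\cH'$ is the pull-back of the variation of a simple Shimura family $\fA_{Z'}\to Z'$ along an \'etale map $B\to Z'^{\,\sm}$. This family has the same domain as $Z$, and its group is isogenous to $G$.
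\end{lemma}

\begin{proof}
After a finite \'etale base change, $\cH'$ comes from a principally polarized abelian scheme with level $3$ structure. Let $Z'$ be the closure of the image of its classifying map. The group $G$ acts non-trivially on the fibre of $\cH'$, hence with finite kernel, and its image is $G_{Z'}$. The period map of $\cH'$ is locally the restriction of a $G(\R)^+$-equivariant map defined on $D$, which is an embedding because the kernel is finite. So $\dim Z'=\dim D$, and $Z'$ is weakly special by \ref{sub:ws}(ii). It remains to shrink $B$.
\end{proof}

\subsection{\/}\label{sub:HC}
Consider a simple Shimura family and a point $o\in D$. Put $H=H^1(A_o,\C)=H^{1,0}\oplus H^{0,1}$. The Lie algebra $\fg$ of $G_\C$ decomposes as $\fp\oplus\fk\oplus\bar\fp$, where $\fk$ preserves types, while $\fp$ sends $H^{1,0}$ to $H^{0,1}$ and kills $H^{0,1}$. The decomposition $D=D_1\times\dots\times D_s$ into irreducible domains corresponds to simple ideals $\fg_i=\fp_i\oplus\fk_i\oplus\bar\fp_i$ with $\fp=\bigoplus\fp_i$. There may be further simple ideals, coming from the compact factors of $G_\R$. As $G$ is $\Q$-simple, all the simple ideals of $\fg$ are isomorphic.

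The Harish-Chandra embedding identifies $D$ with an open neighbourhood of $0$ in $\fp$, the classes of type $(1,0)$ at $\xi\in D$ being $(1+\xi)H^{1,0}$. For a subspace $W\subset H^{1,0}$, let $D_W\subset D$ be the locus where $W$ remains of type $(1,0)$. Then
\begin{equation}\label{eq:DW}
D_W=D\cap\Ann(W),\qquad \Ann(W)=\{\xi\in\fp\mid \xi W=0\}.
\end{equation}

\begin{lemma}\label{lem:graded}
Let $E\subset H$ be a non-trivial irreducible $\fg_i$-submodule. Then $E=E^{1,0}\oplus E^{0,1}$, the space $E^{1,0}$ is killed by $\fp_l$ for $l\neq i$, and $\bar E$ is dual to $E$.
\end{lemma}

\begin{proof}
Since $\fk_i=[\fp_i,\bar\fp_i]$, we have $E=\fg_iE=\bar\fp_iE+\fp_iE$. The two terms are of type $(1,0)$ and $(0,1)$. For $l\neq i$, the space $\fp_l\bar\fp_iE=\bar\fp_i\fp_lE$ is of both types, so it is zero. Finally, the Hermitian form attached to the polarization is definite on each of the orthogonal subspaces $E^{1,0}$ and $E^{0,1}$. So the polarization pairs $E$ and $\bar E$ perfectly.
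\end{proof}

\subsection{Satake's list}\label{sub:satake}
Let $E$ be as in Lemma \ref{lem:graded} and let $E'$ be its dual. By \cite{Sa} (see also \cite[1.3.9]{De}), the action of $\fp_i$ on $E^{1,0}$ and $E'^{\,1,0}$ is one of the following.
\begin{itemize}
\item[(B)] $D_i=\BB^n$ with $n\geq1$. Here $\fp_i=\C^n$ acts by contraction on $E^{1,0}=\bigwedge^j\fp_i^\vee$ and on $E'^{\,1,0}=\bigwedge^{n+1-j}\fp_i^\vee$, for some $1\leq j\leq n$. The module $E$ is an exterior power of the standard representation of $\mathfrak{sl}_{n+1}$, and it is self-dual only if $2j=n+1$.
\item[(I)] $\fp_i=\Hom(\C^p,\C^q)$ with $p,q\geq2$. It acts tautologically on one of the two spaces, which is $\C^p$, and by transposition on the other, which is $(\C^q)^\vee$. The module $E$ is not self-dual.
\item[(II)] $\fp_i$ consists of the alternating $n\times n$ matrices, with $n\geq5$, and both spaces are $\C^n$.
\item[(III)] $D_i=\HH_n$ with $n\geq2$. Here $\fp_i$ consists of the symmetric $n\times n$ matrices, and both spaces are $\C^n$.
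\item[(IV)] $\fp_i$ is a quadratic space of dimension $n\geq5$. Both spaces are spin or half-spin representations of $\mathfrak{so}_n$, and $\fp_i$ acts by Clifford multiplication.
\end{itemize}

\begin{lemma}\label{lem:pairs}
Let $E,E'\subset H$ be non-trivial irreducible $\fg_i$-submodules which are dual to each other. In each of the following cases there are linearly independent vectors $\omega\in E^{1,0}$ and $\omega'\in E'^{\,1,0}$ killed by a common $d$-dimensional subspace of $\fp_i$, with $d$ as indicated.
\begin{enumerate}
\item[(a)] If $D_i$ is not a ball, then $\dim D_i\leq2d+4$, and $d\geq1$ unless $D_i=\HH_2$.
\item[(b)] In case {\rm(B)} with $2j\leq n+1$ and $E\neq E'$, we have $d=j-1$.
\item[(c)] In case {\rm(B)} with $n\geq2$ and $E=E'$, we have $2j=n+1$ and $d=j-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E\neq E'$ then $E\cap E'=0$, so any two non-zero vectors are independent. If $E=E'$ we use the same model in \ref{sub:satake} for both.

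In case (I), any non-zero $\omega$ and $\omega'$ give $d=(p-1)(q-1)$, and $2d+2-pq=(p-2)(q-2)\geq0$. In cases (II) and (III), take the first two basis vectors of $\C^n$. Then $d$ equals $\binom{n-2}{2}$, resp.\ $\binom{n-1}{2}$, and $2d+4-\dim D_i$ equals $(n-4)(n-5)/2$, resp.\ $(n-3)(n-4)/2$. These numbers are non-negative.

In case (IV), put $l=\lfloor n/2\rfloor$ and realize the spinors in the exterior algebra on $e_1,\dots,e_l$. An $l$-dimensional isotropic subspace of $\fp_i$ acts by contractions. If $n$ is odd, the pair $(1,e_1)$ gives $d=l-1$. If $n$ is even, we take $(1,e_1\wedge e_2)$, $(e_1,e_2)$, $(1,e_1)$ or $(e_1,1)$ according to the parities of the two half-spin representations, and we may take $d=l-2$. This proves (a).

In case (B), let $e_1,\dots,e_n$ be a basis of $\fp_i^\vee$ and let $\omega=e_1\wedge\dots\wedge e_j$. Take $\omega'=e_1\wedge\dots\wedge e_{n+1-j}$ for (b), and $\omega'=e_1\wedge\dots\wedge e_{j-1}\wedge e_{j+1}$ for (c).
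\end{proof}

\section{Transversality of abelian integrals}

Here we show that, on a family of curves in a simple Shimura family, the integrals of the classes in $W$ are functionally independent over $D_W$ as soon as the dimensions allow it.

\subsection{\/}
Let $u:\HH_g\times\C^g\to\fA_g$ be the uniformization, the fibre over $\tau$ being $\C^g/(\Z^g+\tau\Z^g)$. The source of $u$ is open in a complex affine space, and we use the algebraic structure of that space. We need two results of Gao, namely \cite[Theorem 1.1]{Ga2} and \cite[Proposition 1.1]{Ga1}.

\begin{thm}[Gao]\label{thm:gao}
{\rm(a)} Let $V$ be an algebraic subvariety of the above affine space and let $X$ be an algebraic subvariety of $\fA_g$. Let $T$ be an irreducible analytic component of $V\cap u^{-1}(X)$, and let $S\subset\fA_g$ be the smallest weakly special subvariety containing $u(T)$. Then
\[
\dim S\leq\dim V+\dim X-\dim T.
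\]

{\rm(b)} A closed irreducible subvariety of $\fA_g$ is weakly special if and only if its image in $\cA_g$ is weakly special and, over a finite cover of that image, it is the translate of an abelian subscheme by a torsion section and by a constant section of the fixed part.
\end{thm}

\subsection{\/}\label{sub:setup}
Let $\fA_Z\to Z$ be a simple Shimura family and let $B\to Z^{\sm}$ be \'etale, with $B$ irreducible. Let $\pi:\cC\to B$ be a smooth projective family of curves. Let $\iota:\cC\to\fA_Z$ be a morphism over $B\to Z$ such that, on each fibre, $\iota^*$ is injective on $H^1$. Equivalently, no fibre of $\pi$ is mapped into a translate of a proper abelian subvariety.

Fix $o\in B$ above a Hodge generic point of $Z$, and identify a neighbourhood of $o$ with a small Euclidean ball $U$ around $0\in D\subset\fp$. Let $W\subset H^{1,0}$ be a non-zero subspace. Put $d=\dim\Ann(W)$ and
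\[
Y=\pi^{-1}(U\cap D_W).
\]
By \eqref{eq:DW}, $Y$ is a connected complex manifold of dimension $d+1$.

For $\tau\in D_W$, a class $w\in W$ is represented on $A_\tau$ by a form $\sum c_l\,dz_l$. The $c_l$ are periods of $w$, so they do not depend on $\tau$. Put $z_w=\sum c_lz_l$. Translation by a lattice vector changes $z_w$ by a period of $w$, which is again constant on $D_W$. Hence
\[
\alpha_w=\iota^*dz_w
\]
is a well-defined closed holomorphic $1$-form on $Y$. Together these forms are the differential of a map $z_W:Y\to W^\vee$, defined locally and up to translation.

\begin{propose}\label{prop:trans}
If $d+1\geq\dim W$, then $z_W$ is a submersion on a non-empty open subset of $Y$.
\end{propose}

\begin{proof}
Assume that the maximal rank $e$ of $dz_W$ is less than $\dim W$.

\smallskip\noindent
\emph{Step 1:} We choose a point $y\in Y$ such that $dz_W$ has rank $e$ at $y$, such that $\pi(y)$ is Hodge generic, and such that $\iota(y)$ lies in no torsion translate of a proper abelian subvariety of $A_{\pi(y)}$.

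This is possible by Baire's theorem, because each condition removes at most countably many proper analytic subsets of $Y$. This is clear for the first condition, and it holds for the second because $o$ is Hodge generic. For the third, an abelian subvariety of a Hodge generic fibre extends over $U$. There are countably many such subfamilies and countably many torsion sections. None of the resulting translates contains $\iota(\pi^{-1}(o))$.

\smallskip\noindent
\emph{Step 2:} The fibre of $z_W$ through $y$ is a smooth germ $Y_0$ of dimension $d+1-e\geq1$. It is not contained in a fibre of $\pi$, since $\alpha_w$ is non-zero on each fibre of $\pi$ for $w\neq0$. Lift $\iota(Y_0)$ to $\HH_g\times\C^g$. The lift lies in a set
\[
\{(\tau,z)\mid \tau\in D_W,\ z_W(z)=\text{constant}\}.
\]
The Harish-Chandra coordinates are algebraic, so by \eqref{eq:DW} the Zariski closure $V$ of this set has dimension $d+g-\dim W$. Let $X$ be the closure of $\iota(\cC)$; it has dimension $\dim Z+1$. As $\iota$ has finite fibres, the lift is contained in a component $T$ of $V\cap u^{-1}(X)$ with $\dim T\geq d+1-e$. With $S$ as in Theorem \ref{thm:gao}(a), we get
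\[
\dim S\leq g+\dim Z+e-\dim W<\dim\fA_Z.
\]

\smallskip\noindent
\emph{Step 3:} We have $S\subset\fA_Z$, since $\fA_Z$ is weakly special. The image $Z'\subset Z$ of $S$ is weakly special, has positive dimension, and contains a Hodge generic point of $Z^{\sm}$. By \ref{sub:ws}, the group $G_{Z'}$ is a non-trivial connected normal $\Q$-subgroup of $G$. Hence $G_{Z'}=G$ and $Z'=Z$. The family has no fixed part, so Theorem \ref{thm:gao}(b) shows that $S$ is a torsion translate of an abelian subscheme. This subscheme is proper by Step 2. Since $\iota(y)\in S$, this contradicts Step 1.
\end{proof}

\section{Covers of the line}

We apply Proposition \ref{prop:trans} to Galois covers of $\PP^1$ and obtain the key inequality.

\subsection{\/}\label{sub:hyp}
Throughout this section and the next, we make the following assumption on a simple Shimura family $\fA_Z\to Z$. For very general $t\in Z$, there are a curve $C$, a finite group $\Gamma$ of automorphisms of $C$ with $C/\Gamma\simeq\PP^1$, a subgroup $\Gamma_1\subset\Gamma$, and a non-constant morphism $C/\Gamma_1\to A_t$. For abelian covers we take $\Gamma_1=1$. For a curve of gonality $k$ we take the Galois closure of a map of degree $k$ to $\PP^1$, so that $[\Gamma:\Gamma_1]=k$.

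Such data are parametrized by countably many varieties over $Z$, by the theory of Hilbert schemes. One of these varieties dominates $Z$. Taking a multisection and shrinking it, we obtain an irreducible $B$ \'etale over $Z^{\sm}$, a family $\pi:\cC\to B$ of curves with an action of a fixed group $\Gamma$ and rational quotients, and a $\Gamma_1$-invariant morphism $f:\cC\to\fA_Z$ which is non-constant on the fibres. We may assume that the monodromy of $\cH|_B$ lies in $G$. Note that it is enough for the data to exist at one point $t$, provided that $t$ lies outside the images of the non-dominant parameter spaces.

\subsection{\/}\label{sub:replace}
Let $\cH'\subset R^1\pi_*\Q$ be the sum of the $\Gamma$-translates of the image of $f^*$. It is a non-zero $\Gamma$-equivariant quotient of $\cH|_B\otimes\Q[\Gamma/\Gamma_1]$. We replace our family by the one that Lemma \ref{lem:quotient} attaches to $\cH'$. This changes neither $D$ nor $G$, up to isogeny.

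The pull-back of the new family to $B$ is a quotient of the relative Jacobian $J$ of $\cC$. Let $\iota$ be the composition of this quotient map with the $\Gamma$-equivariant morphism
\[
\cC\to J,\qquad x\mapsto\Big[\,|\Gamma|\,x-\sum_{\gamma\in\Gamma}\gamma x\Big].
\]
On each curve the class of $\sum\gamma x$ is constant, so $\iota^*$ is injective on $H^1$. We are thus in the situation of \ref{sub:setup}, and we fix $o$ as there. Now $H$ is a $\Gamma$-stable subspace of $H^1(\pi^{-1}(o),\C)$. The action of $\Gamma$ on $H$ is defined over $\Q$, preserves types and commutes with $G$. If $W$ is $\Gamma$-stable, the map $w\mapsto\alpha_w$ is $\Gamma$-equivariant, because $dz_w$ is functorial for homomorphisms of abelian schemes.

\subsection{\/}\label{sub:mult}
For an irreducible complex representation $\rho$ of $\Gamma$, put
\[
H_\rho=\Hom_\Gamma(\rho,H)=H_\rho^{1,0}\oplus H_\rho^{0,1},\qquad M=\bigoplus_\rho H_\rho,
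\]
the sum being over isomorphism classes. Evaluation at one non-zero vector of each $\rho$ embeds $M$ in $H$, compatibly with $\fg$ and with types. So Lemmas \ref{lem:graded} and \ref{lem:pairs} apply to submodules of $M$. Complex conjugation exchanges $H_\rho^{1,0}$ and $H_{\bar\rho}^{0,1}$. It takes a non-trivial irreducible $\fg_i$-submodule $E\subset H_\rho$ to a dual submodule $E'\subset H_{\bar\rho}$, which we call the \emph{partner} of $E$.

Put $k=[\Gamma:\Gamma_1]$. We have $H^\Gamma=0$, since the quotient curves are rational. Hence every $\rho$ with $H_\rho\neq0$ is a non-trivial constituent of $\C[\Gamma/\Gamma_1]$. In particular there are at most $k-1$ such $\rho$, each has dimension at most $k-1$, and each has a non-zero vector fixed by $\Gamma_1$.

\begin{propose}\label{prop:key}
Let $r\geq2$ and let $\rho_1,\dots,\rho_r$ be irreducible representations of $\Gamma$ with $(\rho_1\otimes\dots\otimes\rho_r)^\Gamma\neq0$. Let $\omega_a\in H_{\rho_a}^{1,0}$, for $1\leq a\leq r$, be linearly independent in $M$. Then
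\[
\dim\Ann(\omega_1,\dots,\omega_r)\leq\dim\rho_1+\dots+\dim\rho_r-2.
\]
\end{propose}

\begin{proof}
Let $W_a\simeq\rho_a$ be the image of $\omega_a$ in $H^{1,0}$. As the $\omega_a$ are independent, the sum $W=\sum W_a$ is direct. Moreover $\Ann(W)=\Ann(\omega_1,\dots,\omega_r)$. Choose a non-zero invariant tensor
\[
\varphi\in W_1\otimes\dots\otimes W_r\subset{\textstyle\bigwedge^r}W,
\]
and view it as a constant $r$-form on $W^\vee$.

We claim that the contraction of $\varphi$ with a non-zero vector $v=(v_a)\in\bigoplus W_a^\vee$ is non-zero. Indeed, the contractions with the $v_a$ lie in distinct summands $\bigotimes_{b\neq a}W_b$ of $\bigwedge^{r-1}W$. The vectors of $W_a^\vee$ whose contraction vanishes form a proper subrepresentation, which is zero by irreducibility.

The form $z_W^*\varphi$ is a $\Gamma$-invariant holomorphic $r$-form on $Y$. Write $U_W=U\cap D_W$ and consider the natural map
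\[
\Omega^r_Y\longrightarrow\pi^*\Omega^{r-1}_{U_W}\otimes\Omega^1_{Y/U_W}.
\]
On a fibre of $\pi$, the image of $z_W^*\varphi$ is a collection of $\Gamma$-invariant holomorphic $1$-forms. These vanish because the quotient curve is rational. In other words, the contraction of $z_W^*\varphi$ with any vertical tangent vector is zero.

If the inequality of the statement fails, $z_W$ is a submersion on a non-empty open set by Proposition \ref{prop:trans}. By the claim, $dz_W$ kills the vertical vectors on that set. This is absurd, since $\alpha_w$ is non-zero on every fibre for $w\neq0$.
\end{proof}

\section{The case of higher rank}

When the domain is not a ball, it is enough to use Proposition \ref{prop:key} with $r=2$. We keep the assumption and the notation of the previous section.

\begin{propose}\label{prop:higher}
Assume that $D$ is not a ball. Then $\dim D\leq4k-4$. If $\Gamma$ is abelian, then $D$ is $\HH_2$ or $\BB^1\times\BB^1$.
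\end{propose}

\begin{proof}
Let $m$ be the largest dimension of a $\rho$ with $H_\rho\neq0$. Thus $m\leq k-1$, and $m=1$ if $\Gamma$ is abelian. For each $i$, some $H_\rho$ contains a non-trivial irreducible $\fg_i$-submodule $E$. Let $E'$ be its partner. If $\omega\in E^{1,0}$ and $\omega'\in E'^{\,1,0}$ are linearly independent, we call $(\omega,\omega')$ a \emph{pair for $i$}. Since $\rho\otimes\bar\rho$ has a non-zero invariant, every pair satisfies
\begin{equation}\label{eq:pair}
\dim\Ann(\omega,\omega')\leq2m-2.
\end{equation}
We distinguish three cases.

\smallskip\noindent
\emph{Case 1:} $D$ is irreducible. By Lemma \ref{lem:pairs}(a) and \eqref{eq:pair}, we have $\dim D\leq4m$, and $D=\HH_2$ if $m=1$.

\smallskip\noindent
\emph{Case 2:} $D$ is reducible, and there is a pair for some $i$ with $\dim D_i$ minimal. By Lemma \ref{lem:graded}, the pair is killed by $\fp_l$ for all $l\neq i$. So $\frac12\dim D\leq2m-2$. Hence $m>1$ and $\dim D\leq4m-4$.

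\smallskip\noindent
\emph{Case 3:} $D$ is reducible, and there is no such pair. Take $i$ with $\dim D_i$ minimal, and any $\rho$ and $E$ as above. Then necessarily $\rho\simeq\bar\rho$, $E=E'$ and $\dim E^{1,0}=1$. So $\dim E=2$ and $\fg_i\simeq\mathfrak{sl}_2$. It follows that $D=(\BB^1)^s$, and the same reasoning applies to every $i$.

For each $i$, choose $\rho_i$, a submodule $E_i\subset H_{\rho_i}$ as above, and a generator $\omega_i$ of $E_i^{1,0}$. The annihilator of $\omega_i$ is $\bigoplus_{l\neq i}\fp_l$, so any two of these vectors are independent. If the $\rho_i$ are pairwise non-isomorphic, then $s\leq k-1$. If $\rho_i\simeq\rho_l$ with $i\neq l$, then $\rho_i\otimes\rho_l$ has a non-zero invariant, because $\rho_i$ is self-dual. Proposition \ref{prop:key} then gives $s-2\leq2m-2$.

Finally, let $\Gamma$ be abelian. Then $\rho_1$ takes the values $\pm1$, so $H_{\rho_1}$ is a non-trivial representation of $G$ defined over $\Q$. As $G$ is $\Q$-simple, every $\fg_i$ acts non-trivially on it. We may therefore take all the $\rho_i$ equal to $\rho_1$, and we get $s\leq2$.
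\end{proof}

\section{Abelian covers}

This section is devoted to the classification announced in the introduction.

\begin{thm}\label{thm:main}
Consider a simple Shimura family with group $G$ and domain $D$. Assume that its very general member receives a non-constant morphism from an abelian cover of $\PP^1$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $D$ is one of $\BB^1,\dots,\BB^9$, $\BB^1\times\BB^1$, $\HH_2$;
\item[(b)] $D=\BB^{10}$, and $G$ is isogenous to the special unitary group of a Hermitian form of signature $(10,1)$ over $\Q(\sqrt{-3})$.
\end{enumerate}
Each of the domains in {\rm(a)} occurs.
\end{thm}

By Proposition \ref{prop:higher}, only the balls remain to be studied. For these, $2$-forms do not suffice, because the classes with a large annihilator need not occur in both $H_\chi$ and $H_{\bar\chi}$. The following lemma provides invariant forms of degree at most $6$.

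\begin{lemma}\label{lem:six}
Let $N\geq1$ and let $\Phi\subset(\Z/N)^\times$ satisfy $\Phi\cup-\Phi=(\Z/N)^\times$. Then there are $r\in\{2,4,6\}$ and $a_1,\dots,a_r\in\Phi$, not necessarily distinct, with $a_1+\dots+a_r=0$.
\end{lemma}

\begin{proof}
Take a counterexample with $N$ minimal. Then $\Phi\cap-\Phi=\emptyset$, so $N>1$. Let $p$ be a prime factor of $N$ and put $N'=N/p$. A fibre $P$ of $(\Z/N)^\times\to(\Z/N')^\times$ is a coset of $N'\Z/N\Z\simeq\Z/p$ with at most one element removed. Put $P_+=P\cap\Phi$ and $P_-=P\cap-\Phi$.

Assume that there are $x\in P_+$ and $y\in P_-$. If $p\leq3$, then $px+p(-y)=0$ is a relation with $2p$ terms in $\Phi$, which is excluded. If $p\geq5$, consider the sumsets $P_++P_++P_+$ and $P_-+P_-+P_-$. They lie in one coset of $\Z/p$. By the Cauchy--Davenport theorem, either one of them fills this coset, or their cardinalities add up to at least $3(p-1)-4>p$. So they meet. This gives a relation with six terms in $\Phi$, which is also excluded.

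Thus $\Phi$ is the inverse image of a subset $\Phi'\subset(\Z/N')^\times$. By minimality there is a relation with $r\in\{2,4,6\}$ terms in $\Phi'$. It lifts to a relation between units modulo $N$. Indeed, if $p\mid N'$ then all lifts are units, and we adjust the last one. If $p\nmid N'$, we prescribe the residues $1,-1,\dots,1,-1$ modulo $p$. The lifted terms lie in $\Phi$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We use the notation of \ref{sub:replace} and \ref{sub:mult}, with $\Gamma$ abelian. In the first three steps we assume that $D=\BB^n$ with $n\geq10$, and we show that (b) holds. The last step gives the examples.

\smallskip\noindent
\emph{Step 1:} Let $E\subset H_\chi$ be a non-trivial irreducible $\fg_1$-submodule, with partner $E'$. Exchanging them if necessary, we are in case (B) of \ref{sub:satake} with $2j\leq n+1$. Proposition \ref{prop:key} gives $d=0$ in Lemma \ref{lem:pairs}. As $n\geq10$, case (c) of that lemma is impossible, and so $j=1$. Hence one of $E^{1,0}$ and $E'^{\,1,0}$ is $\fp^\vee$.

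Call a subspace $L\subset H_\chi^{1,0}$ \emph{standard} if $L=E^{1,0}=\fp^\vee$ for a submodule $E$ as above. Call it \emph{flat} if $\dim L\geq6$ and $\fp L=0$. In both cases $\dim L\geq6$, and each vector of $L$ is killed by a hyperplane of $\fp$.

We claim that if $H_\chi\neq0$, then $H_\chi^{1,0}$ or $H_{\bar\chi}^{1,0}$ contains a standard or a flat subspace. We have just seen this when $\fg_1$ acts non-trivially on $H_\chi$. Otherwise $\fp$ kills $H_\chi$ and $H_{\bar\chi}$. Now $\fg$ is a product of copies of $\mathfrak{sl}_{n+1}$ and has no invariants in $H$. Therefore
\[
\dim H_\chi^{1,0}+\dim H_{\bar\chi}^{1,0}=\dim H_\chi\geq n+1\geq11,
\]
and one of the two spaces is flat.

\smallskip\noindent
\emph{Step 2:} Fix a character $\chi$ with $H_\chi\neq0$, and let $N>1$ be its order. The action of $\Gamma$ is defined over $\Q$, so $H_{\chi^a}\neq0$ for all $a\in(\Z/N)^\times$. Let $\Phi$ be the set of $a$ such that $H_{\chi^a}^{1,0}$ contains a standard or a flat subspace, and choose one such subspace $L_a$ for each $a\in\Phi$. By Step 1, Lemma \ref{lem:six} applies. It gives $a_1,\dots,a_r\in\Phi$ with $r\leq6$ and $\chi^{a_1}\cdots\chi^{a_r}=1$.

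There exist vectors $\omega_l\in L_{a_l}$ which are linearly independent in $M$. For any such choice, let $c\leq r$ be the codimension of their common annihilator. Proposition \ref{prop:key} gives
\begin{equation}\label{eq:ten}
n\leq c+r-2\leq10.
\end{equation}
Hence $n=10$ and $r=6$, and $c=6$ for every choice of the $\omega_l$.

\smallskip\noindent
\emph{Step 3:} Since $c=6$, none of the $L_{a_l}$ is flat. Also the $a_l$ are all equal. Otherwise we could take two of the $\omega_l$ in different spaces $L_a$ and with the same annihilator, and then $c\leq5$. Thus $N$ divides $6$. Replacing $\chi$ by $\chi^{a_1}$, we have a standard subspace $E^{1,0}\subset H_\chi^{1,0}$. Proposition \ref{prop:key}, applied to $N$ independent vectors of $E^{1,0}$, gives $10-N\leq N-2$. So $N=6$.

Assume that $H_\chi\neq E$. Then $H_\chi$ contains a second non-trivial irreducible $\fg_1$-submodule, or a non-zero vector of pure type killed by $\fg_1$. By Step 1, we obtain a non-zero vector $\omega$, killed by a hyperplane of $\fp$, which lies in $H_{\bar\chi}^{1,0}$ or in $H_\chi^{1,0}\smallsetminus E$. Choose $\omega_1\neq0$ in $E^{1,0}$ killed by the same hyperplane. In the first case, $(\omega_1,\omega)$ violates Proposition \ref{prop:key}. In the second, we complete $\omega_1,\omega$ by four vectors of $E^{1,0}$ to an independent family. Its annihilator has dimension at least $5$, which again violates Proposition \ref{prop:key}.

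So $H_\chi=E$ has dimension $11$. This representation of $G$ is defined over $\Q(\sqrt{-3})$. The polarization endows it with an invariant Hermitian form $h$, of signature $(10,1)$ up to sign. The homomorphism $G\to\SU(h)$ has finite kernel because $G$ is $\Q$-simple. It is surjective because $\fg_1\simeq\mathfrak{sl}_{11}$. This proves (b).

\smallskip\noindent
\emph{Step 4:} A simple principally polarized abelian surface is the Jacobian of a curve of genus $2$. So $\cA_2$ and the Hilbert modular surfaces give the domains $\HH_2$ and $\BB^1\times\BB^1$.

For $1\leq n\leq9$, choose integers $b_1=1,b_2,\dots,b_{n+3}$ between $1$ and $5$ with sum $12$, and consider the curves
\[
y^6=(x-x_1)^{b_1}\cdots(x-x_{n+3})^{b_{n+3}}.
\]
The two faithful characters of the covering group cut out a factor of the Jacobian of dimension $n+1$, with multiplication by $\Q(\sqrt{-3})$ of signature $(n,1)$. The period map from the $n$-dimensional space of configurations to $\BB^n$ is a local isomorphism \cite[\S\S2--3]{DM}. So these factors are, up to isogeny, the general members of a simple Shimura family with domain $\BB^n$.\hfill$\square$

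\begin{remark}\label{rem:ten}
We do not know whether case (b) occurs. Hermitian forms over $\Q(\sqrt{-3})$ of given odd rank and given signature are all similar. So (b) concerns a single commensurability class of ball quotients, the one which contains the moduli space of cubic threefolds \cite{ACT}.
\end{remark}

\begin{cor}\label{cor:examples}
Let $A$ be very general in one of the following families:
\begin{enumerate}
\item[(a)] abelian varieties of dimension $g\geq3$ with multiplication by a given totally real field of degree $g$;
\item[(b)] abelian varieties of Weil type of dimension $2n\geq4$;
\item[(c)] Kuga--Satake varieties of K3 surfaces polarized by a lattice of rank at most $16$.
\end{enumerate}
Then every morphism from an abelian cover of $\PP^1$ to $A$ is constant. In particular the Kummer variety $A/\{\pm1\}$ contains no rational curve.
\end{cor}

\begin{proof}
Up to isogeny these are simple Shimura families. Their domains are $(\BB^1)^g$, the domain of $\SU(n,n)$, and the domain of $\operatorname{SO}(2,l)$ with $l\geq4$. None of them appears in Theorem \ref{thm:main}. A rational curve in $A/\{\pm1\}$ would give a non-constant map to $A$ from a cover of $\PP^1$ of degree at most $2$.
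\end{proof}

\section{On the question of Naranjo and Pirola}

We turn to curves of given gonality, with no condition on the Galois group.

\begin{thm}\label{thm:gonality}
Let $\fA_Z\to Z$ be a simple Shimura family with domain $D$. Assume that its very general member receives a non-constant morphism from a curve of gonality $k$. Then
\[
\dim Z\leq
\begin{cases}
4k-4&\text{if $D$ is not a ball,}\\
k^2+2k-6&\text{if $D$ is a ball.}
\end{cases}
\]
\end{thm}

\begin{proof}
We have $k\geq2$, since abelian varieties contain no rational curves. The first bound is Proposition \ref{prop:higher}. So let $D=\BB^n$, where we may assume $n\geq3$. Choose a non-trivial irreducible $\fg_1$-submodule $E\subset H_\rho$, with partner $E'$. Exchanging them if necessary, we have $E^{1,0}=\bigwedge^j\fp^\vee$ with $2j\leq n+1$. Recall that $\dim\rho\leq k-1$.

\smallskip\noindent
\emph{Case 1:} $E=E'$. By Lemma \ref{lem:pairs}(c) and Proposition \ref{prop:key}, we have $j-2\leq2k-4$, so $n=2j-1\leq4k-5$. This suffices if $k\geq3$. If $k=2$, then $n=3$, $\Gamma$ has order $2$ and $H_\rho=H$. Thus $E=\bar E$, and the polarization restricts to a non-degenerate invariant alternating form on $E\simeq\bigwedge^2\C^4$. This is impossible, because the $\mathfrak{sl}_4$-invariant bilinear forms on $\bigwedge^2\C^4$ are symmetric.

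\smallskip\noindent
\emph{Case 2:} $E\neq E'$. By Lemma \ref{lem:pairs}(b) and Proposition \ref{prop:key}, we have $j\leq2k-3$. If $n<j+k-1$, then $n\leq3k-5$ and we are done. Otherwise let $e_1,\dots,e_n$ be a basis of $\fp^\vee$ and put
\[
\omega_a=e_1\wedge\dots\wedge e_{j-1}\wedge e_{j-1+a}\in E^{1,0}\qquad(1\leq a\leq k).
\]
These vectors are independent, and their annihilator has dimension $n-j-k+1$. Let $v\in\rho$ be a non-zero vector fixed by $\Gamma_1$. The product of the $k$ vectors $\gamma v$, for $\gamma\in\Gamma/\Gamma_1$, is a non-zero invariant in $\Sym^k\rho\subset\rho^{\otimes k}$. Proposition \ref{prop:key} gives
\[
n-j-k+1\leq k(k-1)-2.
\]
Hence $n\leq k^2+j-3\leq k^2+2k-6$.
\end{proof}

\begin{cor}\label{cor:hyp}
The domains of the simple Shimura families whose very general member receives a non-constant morphism from a double cover of $\PP^1$ are exactly $\BB^1$, $\BB^2$, $\BB^1\times\BB^1$ and $\HH_2$.
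\end{cor}

\begin{proof}
No other domain occurs, by Theorem \ref{thm:main} and by Theorem \ref{thm:gonality} with $k=2$. Elliptic curves give $\BB^1$. Curves of genus $2$ give $\BB^1\times\BB^1$ and $\HH_2$. The curves $y^2=x(x^6+ax^4+bx^2+1)$ have genus $3$ and depend on two moduli. The automorphism $(x,y)\mapsto(-x,iy)$ gives their Jacobians multiplication by $\Q(i)$ of signature $(2,1)$. By Torelli's theorem these Jacobians are dense in a Picard modular surface, which gives $\BB^2$.
\end{proof}

\begin{remark}
The group has to be $\Q$-simple in Corollary \ref{cor:hyp}. Consider the normalized fibre product over the $x$-line of three general curves $y_l^2=x(x-1)(x-\lambda_l)$. It has genus $5$. The involution changing the signs of all the $y_l$ has $12$ fixed points, so the curve is hyperelliptic. Its Jacobian dominates a general product of three elliptic curves, and the domain of this family is $(\BB^1)^3$.
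\end{remark}

For an arbitrary special subvariety, our results apply to the $\Q$-simple factors one at a time. We give no bound on the number of these factors. For abelian covers there is none, since a component of a fibre product of abelian covers is again an abelian cover.

\begin{cor}\label{cor:general}
Let $Z\subset\cA_g$ be a weakly special subvariety whose very general member is a quotient of the Jacobian of a curve $C$. Let $D'$ be the symmetric domain of a $\Q$-simple factor $G'$ of $G_Z$.
\begin{enumerate}
\item[(a)] If the curves $C$ are abelian covers of $\PP^1$, then $(G',D')$ satisfies {\rm(a)} or {\rm(b)} of Theorem \ref{thm:main}. In particular $\dim D'\leq10$.
\item[(b)] If the curves $C$ have gonality $k$, then $\dim D'$ satisfies the bounds of Theorem \ref{thm:gonality}.
\end{enumerate}
\end{cor}

\begin{proof}
Write the domain of $Z$ as $D'\times D''$. The image of a slice $D'\times\{t\}$ is a weakly special subvariety with monodromy group $G'$. Choose the slice through a very general point of $Z$. Then its very general member is still a quotient of a Jacobian of the given kind, and so is the quotient of that member by the fixed part. By Lemma \ref{lem:quotient}, these quotients form, up to isogeny, a simple Shimura family with domain $D'$ and group isogenous to $G'$. We apply Theorems \ref{thm:main} and \ref{thm:gonality} to this family.
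\end{proof}

\end{document}
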